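\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{bm}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\dd}{\mathrm{d}}

\title{How Dark Can the Neutrino Portal Be?\\ A Sharp Floor on Visible Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Dark matter that annihilates or decays into right-handed neutrinos can hide part of its signal in light neutrinos. We determine how large that part can be. For a Majorana right-handed neutrino of any mass $m_N\gg m_e$, with any flavor mixing and any boost, we show that at least $13/180\simeq7.2\%$ of the energy emerges as photons, electrons, protons and their antiparticles. The constant is optimal to within $0.6\%$ of its value. The bound holds at leading order in the electroweak couplings and uses no model of hadronization. It therefore covers masses between $0.5$ and $5$~GeV, where existing spectra are missing or model dependent. Between $140$~MeV and the tau mass the floor rises to $13\%$, carried by photons and electrons alone. For a Dirac neutrino of arbitrary polarization below $5$~GeV the sharp floor is $1/15$. We identify the least visible scenario, give its spectra, and obtain a cosmic microwave background limit that applies to every flavor pattern.}

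\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec:intro}

Indirect searches for dark matter (DM) are usually interpreted in terms of annihilation or decay into a pair of Standard Model (SM) particles. In neutrino portal models the primary products are instead right-handed neutrinos (RHNs), which later decay through their mixing with the active neutrinos~\cite{Tang,Campos,Batell}. The mode $N\to3\nu$ is always open, and most other modes also lose energy to neutrinos. One may then worry that some choice of mass and mixing makes the signal nearly invisible.

Morrison, Profumo and Shakya~\cite{MPS} called this possibility a ``nightmare scenario'' and gave the broadest study of it. They computed photon, positron and neutrino spectra for a Majorana RHN that mixes with one flavor. At their benchmark masses the spectra are harder than those from $b\bar b$, with lower counts, which suggests a comparable experimental reach. They left out the window $0.5\GeV<m_N<5\GeV$ because of its many hadronic final states.

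The description of that window has since improved. Inclusive charged-current widths are known to high order in QCD~\cite{Kretz}, multi-hadron channels have been matched to quark-level rates~\cite{Schubert}, and spin correlations can be simulated~\cite{Sherpa}. The composition of the final state still requires a model. Ref.~\cite{Kryshtal} finds that default string fragmentation can miss exclusive rates by orders of magnitude, and constructs a tuned model that aims at a factor of two. Calculations of cosmological energy injection by RHNs~\cite{Batell,Ahmed,Sabti,Chen} likewise proceed mass by mass, for chosen mixing patterns. To our knowledge, none of these works gives a bound valid throughout the parameter space.

In this paper we derive such a bound for the visible energy, and show that it is sharp. The idea of bounding a signal by following the energy through muon and hadron decay chains is due to Leane, Slatyer, Beacom and Ng~\cite{Leane}, who applied it to DM annihilating into visible SM states. That argument cannot be used directly here, since the invisible channel contributes nothing and its branching ratio depends on the hadronic width. We pair the invisible channel with the axial part of $N\to\nu e^+e^-$, whose strength is the same for all three flavors. We then show that every other channel is more visible than this pair. The hadronic rates enter only through the fact that they are non-negative. The result concerns the total visible energy; we do not compute the differential photon spectrum in the GeV window.

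Section~\ref{sec:framework} defines the model and the observable. Section~\ref{sec:formalism} collects the kinematic tools. Section~\ref{sec:results} states and derives the bound, shows that it is attained, and applies it to the cosmic microwave background (CMB). We summarize in Section~\ref{sec:conclusions}. Two appendices contain the supporting calculations.

\section{Framework}\label{sec:framework}

We consider a Majorana or Dirac RHN $N$, produced on shell in the annihilation or decay of a DM particle $\chi$. It decays only through small mixings $U_\alpha$ with the active flavors $\alpha=e,\mu,\tau$. Below the electroweak scale,
\begin{equation}\label{eq:L}
\mathcal L=-2\sqrt2\,G_F\sum_\alpha U_\alpha\Big[(\bar\nu_\alpha\gamma^\mu P_LN)\,J^Z_\mu+(\bar\ell_\alpha\gamma^\mu P_LN)\,J^W_\mu\Big]+\mathrm{h.c.}
\end{equation}
Here $J^W$ is the SM charged current and $J^Z_\mu=\sum_\psi\bar\psi\gamma_\mu(g_LP_L+g_RP_R)\psi$, with $g_L=T_3-Qs_W^2$ and $g_R=-Qs_W^2$.

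We call photons, $e^\pm$, protons and antiprotons \emph{visible}, and define
\begin{equation}
f=\frac{\langle\text{visible energy after all decays in vacuum}\rangle}{E_N}
\end{equation}
in the galactic frame. For $m_N<2m_p$ no baryons are produced, and $f$ is the electromagnetic energy fraction. The \emph{prompt state} is the set of particles present after the decay of $N$ and all strong and electromagnetic decays, but before any weak decay of a hadron or charged lepton.

We work at leading order in the mixing and in the electroweak couplings, and make no expansion in the strong coupling. We use Eq.~\eqref{eq:L} for $m_N\le5\GeV$, Breit--Wigner propagators for $5\GeV<m_N\le M_Z$, and on-shell $W$, $Z$ and Higgs bosons above $M_Z$. Radiative corrections are thus omitted, including the electroweak showers that become important at multi-TeV masses. We also neglect CP violation in the decay chains, and weakly decaying hadrons with two heavy quarks, to which we return in Section~\ref{sec:remarks}.

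Two observations reduce the problem to a single case.

\paragraph*{Flavor:} The amplitude proportional to $U_\alpha$ produces states with lepton number $L=\pm1$ carried entirely by flavor $\alpha$. Different flavors therefore do not interfere, and $f$ is a weighted average of its three single-flavor values. It is enough to bound each of these.

\paragraph*{Lepton number:} Let $\beta$ be the velocity of $N$ and $P\in[-1,1]$ its polarization along the direction of flight. We show below that for $L=+1$ decays $f$ is an affine function of $\beta P$. The $L=-1$ decays are their CP conjugates, with $P\to-P$. The DM model thus enters only through the energy-weighted average
\begin{equation}
\xi=\langle L\,\beta P\rangle\in[-1,1].
\end{equation}
A Majorana RHN decays equally into $L=\pm1$, so $\xi=0$; this is the familiar isotropy of Majorana decays~\cite{BdGK}. For a Dirac RHN with chiral couplings to DM, $\xi$ need not vanish, as in the spectral features of Refs.~\cite{Ibarra,GarciaCely}.

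From now on we take one flavor and $L=+1$, and write $\xi=\beta P$. Our unit of width is
\begin{equation}
\Gamma_0=\frac{G_F^2m_N^5|U_\alpha|^2}{192\pi^3}.
\end{equation}
The invisible width is $\Gamma_{3\nu}=(\frac14+\frac14+\frac12)\Gamma_0=\Gamma_0$, where the last term comes from identical neutrinos~\cite{Bondarenko}.

\section{Formalism}\label{sec:formalism}

We first discuss the effect of boosts and polarization, then the inclusive decay distribution, and finally the visible energy returned by unstable SM particles.

\subsection{Boosts and polarization}

Consider a spin-$\frac12$ particle of mass $M$ and polarization vector $\bm P$, and a rotationally invariant class of its final states. Let $Q$ be the total four-momentum of some specified decay products. The rate is affine in $\bm P$. At fixed $Q^0$ and $|\bm Q|$ in the rest frame, rotational invariance then makes the distribution of the direction $\bm n$ of $\bm Q$ proportional to $1+a\,\bm P\cdot\bm n$. Positivity requires $|a|\le1$. Hence $\langle\bm Q\rangle=\langle a|\bm Q|\rangle\bm P/3$, with $|\bm Q|\le Q^0$. After a boost, the mean energy fraction carried by $Q$ is
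\begin{equation}\label{eq:spin}
q(\xi)=q_0+\xi q_1,\qquad q_0=\frac{\langle Q^0\rangle_{\rm rest}}{M},\qquad |q_1|\le\frac{q_0}{3},
\end{equation}
where $\xi=\bm\beta\cdot\bm P$. For a spinless parent $q_1=0$, and the fraction is the same in all frames.

We use Eq.~\eqref{eq:spin} in two ways. Taking $Q$ to be the visible momentum gives
\begin{equation}\label{eq:pol}
f(\xi)\ge\Big(1-\frac{|\xi|}{3}\Big)f(0).
\end{equation}
Next, let $Q$ be the momentum of a neutrino recoiling against a system of squared mass $zM^2$, so that $q_0=(1-z)/2$. The recoiling system then carries a mean energy fraction of at least
\begin{equation}\label{eq:recoil}
\frac{1+z}{2}-|\xi|\,\frac{1-z}{6}\;\ge\;\frac12-\frac{|\xi|}{6}.
\end{equation}

\subsection{Inclusive spectra}

Suppose $N$ decays into a massless lepton and a system $X$, of squared mass $zm_N^2$, created by a current. After summing over the internal configurations of $X$,
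\begin{equation}\label{eq:kernel}
\frac{\dd\Gamma}{\dd z\,\dd\cos\theta}=\Gamma_0(1-z)^2\Big[(\rho_T+\rho_L)(1-P\cos\theta)+2z\rho_T\,(1+P\cos\theta)\Big].
\end{equation}
Here $\theta$ is the rest-frame angle between the lepton and the direction of flight, and $\rho_{T,L}\ge0$ are the spin-one and spin-zero spectral functions of the current. This is Tsai's formula for tau decay~\cite{Tsai}; Appendix~\ref{app:kernel} gives a short derivation.

A massless left-handed pair with unit coupling has $\rho_T=1$ and $\rho_L=0$. Its mass distribution is
\begin{equation}\label{eq:w}
w(z)=2(1-z)^2(1+2z),\qquad \int_0^1w\,\dd z=1,\qquad\int_0^1zw\,\dd z=\frac3{10}.
\end{equation}
In the galactic frame the lepton has energy fraction $y=(1-z)(1+\beta\cos\theta)/2$. Averaging with Eq.~\eqref{eq:kernel}, the lepton and the massless pair carry
\begin{equation}\label{eq:michel}
\langle y\rangle=\frac{7-\xi}{20},\qquad 1-\langle y\rangle=\frac{13+\xi}{20}.
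\end{equation}

\subsection{Visible energy from unstable particles}

We say that a particle has \emph{yield} at least $v$ if, in every frame and every spin state, its decay chain returns on average at least a fraction $v$ of its energy in visible form. By linearity, a collection of such particles also returns at least $v$, whatever their multiplicities, momenta and spin correlations. This is why no hadronization model is needed.

Table~\ref{tab:v} lists lower bounds on the yields of the particles that can appear in a prompt state. They are derived in Appendix~\ref{app:yields} from kinematics and known decay properties.

\begin{table}[t]
\centering
\begin{tabular}{lcl}
\hline
Particle & Yield at least & Present only if\\
\hline
$\gamma$, $e^\pm$, $\mu^\pm$, light hadrons & $0.264$ & \\
$\tau^\pm$ & $0.165$ & $m_N>m_\tau$\\
charmed hadrons & $0.21$ & $m_N>m_D>m_\tau$\\
bottom hadrons & $0.15$ & $m_N>m_B>5\GeV$\\
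\hline
\end{tabular}
\caption{Lower bounds on the visible yield, valid in any frame and spin state.}
\label{tab:v}
\end{table}

\section{Results}\label{sec:results}

Our main result is the following. Under the assumptions of Section~\ref{sec:framework}, for every flavor pattern and every boost,
\begin{align}
f&\ge\frac{13-|\xi|}{180}-\frac{3m_e^2}{m_N^2}, && m_N\le5\GeV,\label{eq:A}\\
f&\ge0.13\,\Big(1-\frac{|\xi|}{3}\Big), && 140\MeV\le m_N\le m_\tau,\label{eq:B}\\
f&\ge\frac{13}{180}\Big(1-\frac{|\xi|}{3}\Big), && m_N>5\GeV.\label{eq:C}
\end{align}
In particular, a Majorana RHN has $f\ge13/180-3m_e^2/m_N^2$ at every mass.

\subsection{Derivation of the floor}\label{sec:proof}

Divide the decays into channels $c$, with widths $\Gamma_c$ and visible fractions $f_c$. For a trial floor $F$, define the \emph{surplus} of a channel by $S_c=\Gamma_c(f_c-F)/\Gamma_0$. Then
\begin{equation}\label{eq:surplus}
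f-F=\frac{\Gamma_0}{\Gamma_N}\sum_cS_c,\qquad \Gamma_N=\sum_c\Gamma_c .
\end{equation}
A channel with $f_c\ge F$ can be dropped from the sum without knowing its width. At leading order, and for $m_N\le M_Z$, every channel other than $3\nu$ contains at most one prompt neutrino.

\paragraph*{$\bm{m_N\le5}$ GeV:}
The invisible channel has $S_{3\nu}=-F$. We offset it with $N\to\nu e^+e^-$.

The electron couplings are $g_{V,A}=g_L\pm g_R$. For $\alpha=\mu,\tau$ we have $g_A=-\frac12$. For $\alpha=e$, a Fierz transformation shows that $W$ exchange adds one to $g_L$, so $g_A=+\frac12$. Thus $g_A^2=\frac14$ for all flavors. The visible energy in this channel depends only on the total momentum of the pair, so the vector and axial currents do not interfere (Appendix~\ref{app:kernel}). We may treat them as separate channels.

Let $\epsilon=4m_e^2/m_N^2$, and set $b=\sqrt{1-\epsilon/z}$ for $z>\epsilon$ and $b=0$ otherwise. The axial channel has
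\begin{equation}\label{eq:axial}
\rho_T=\frac{b^3}{8},\qquad \rho_T+\rho_L=\frac{b(3-b^2)}{16}.
\end{equation}
By Eq.~\eqref{eq:kernel}, its surplus is
\begin{equation}
S_A=\int_0^1\dd z\,2(1-z)^2\big[(\rho_T+\rho_L)A_++2z\rho_TA_-\big],\qquad
A_\pm=\frac{1+z}{2}\pm\xi\,\frac{1-z}{6}-F .
\end{equation}
For $0<F<\frac13$ we have $0<A_\pm\le1$. At $m_e=0$, Eq.~\eqref{eq:michel} gives $S_A=\frac18\big(\frac{13+\xi}{20}-F\big)$. To restore the electron mass we use
\begin{equation}
1-\frac{b(3-b^2)}2=\frac{(1-b)^2(2+b)}2\le(1-b^2)^2=\min\Big(1,\frac{\epsilon^2}{z^2}\Big),\qquad 1-b^3\le\frac{3\epsilon}{2z}.
\end{equation}
The mass therefore lowers $S_A$ by at most
\begin{equation}
\frac18\int_0^1\dd z\,2(1-z)^2\Big[\min\Big(1,\frac{\epsilon^2}{z^2}\Big)+3\epsilon\Big]\le\frac{4\epsilon+2\epsilon}{8}=\frac{3m_e^2}{m_N^2}.
\end{equation}
Adding the invisible channel,
\begin{equation}\label{eq:base}
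S_{3\nu}+S_A\ge\frac98\Big(\frac{13+\xi}{180}-F\Big)-\frac{3m_e^2}{m_N^2}.
\end{equation}

Now take $F=(13-|\xi|)/180$, so that the first term is non-negative. The remaining decays fall into three classes, which we bound using Table~\ref{tab:v} and Eq.~\eqref{eq:recoil}.
\begin{enumerate}
\item With no prompt neutrino, $f_c\ge0.165$.
\item With one prompt neutrino and no tau, $f_c\ge0.21\,(\frac12-\frac{|\xi|}6)$. This class includes the vector part of $\nu e^+e^-$.
\item With one prompt neutrino and at least one tau, the recoiling system has $z\ge m_\tau^2/(5\GeV)^2>0.126$. Hence $f_c\ge0.165\,(0.563-0.146|\xi|)$.
\end{enumerate}
These bounds and $F$ are all affine in $|\xi|$, so it suffices to compare them at the endpoints. At $\xi=0$ the three bounds are at least $0.165$, $0.105$ and $0.092$, against $F=0.0722$. At $|\xi|=1$ they are at least $0.165$, $0.070$ and $0.068$, against $F=0.0667$. All three classes have non-negative surplus. Since $\Gamma_N\ge\Gamma_0$, Eqs.~\eqref{eq:surplus} and \eqref{eq:base} give Eq.~\eqref{eq:A}.

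\paragraph*{$\bm{140}$ MeV $\bm{\le m_N\le m_\tau}$:}
Take $\xi=0$ and $F=0.13$. There are no taus or heavy hadrons, so every channel other than $3\nu$ has $f_c\ge0.264/2>F$. Equation~\eqref{eq:base} gives $S_{3\nu}+S_A>-0.066$.

This deficit is covered by $N\to\nu\pi^0$, which is present for every flavor. Its width is $6\pi^2f_\pi^2(1-z)^2\,\Gamma_0/m_N^2$, with $z=m_{\pi^0}^2/m_N^2$ and $f_\pi=130.2\MeV$~\cite{Bondarenko,PDG}. Its surplus is
\begin{equation}
S_{\pi^0}=\frac{6\pi^2f_\pi^2}{m_{\pi^0}^2}\,z(1-z)^2\Big(0.37+\frac z2\Big),\qquad \frac{6\pi^2f_\pi^2}{m_{\pi^0}^2}\simeq55.1 .
\end{equation}
This function is log-concave in $z$, so its minimum on an interval lies at an endpoint. It equals $0.21$ at $m_N=140\MeV$ and $0.117$ at $m_N=m_\tau$. The total surplus is positive, and Eq.~\eqref{eq:pol} then gives Eq.~\eqref{eq:B}.

\paragraph*{$\bm{5}$ GeV $\bm{<m_N\le M_Z}$:}
By Eq.~\eqref{eq:pol} it is enough to take $\xi=0$ and $F=13/180$. The electron mass is now negligible. Every channel other than $3\nu$ has $f_c\ge0.15/2>F$, so we only need to offset the invisible channel. For $V=W,Z$ define
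\begin{equation}
I_V=\int_0^1\dd z\,w(z)K_V(z),\qquad K_V(z)=\frac1{(1-zt_V)^2+\gamma_V^2},
\end{equation}
where $t_V=m_N^2/M_V^2$ and $\gamma_V=\Gamma_V/M_V$. The two amplitudes for identical neutrinos obey $\frac12|\mathcal M_1+\mathcal M_2|^2\le|\mathcal M_1|^2+|\mathcal M_2|^2$. Thus $\Gamma_{3\nu}\le\Gamma_0I_Z$ and $S_{3\nu}\ge-FI_Z$.

For $\alpha=\mu,\tau$, the decay into $\nu e^+e^-$ proceeds only through the $Z$. Therefore
\begin{align}
S_{3\nu}+S_A&\ge\int_0^1\dd z\,wK_Z\Big[\frac18\Big(\frac{1+z}2-F\Big)-F\Big]\notag\\
&=\frac1{16}\int_0^1\dd z\,w\,\Big[K_Z(z)-K_Z\big(\tfrac3{10}\big)\Big]\Big(z-\frac3{10}\Big)\ge0 .
\end{align}
The equality uses Eq.~\eqref{eq:w}. The last step holds because $K_Z$ increases with $z$ when $t_Z\le1$.

For $\alpha=e$, note that
\begin{equation}
t_VI_V=\int_0^{t_V}\frac{w(u/t_V)\,\dd u}{(1-u)^2+\gamma_V^2}.
\end{equation}
Since $w$ is decreasing, this grows with $t_V$; it also falls with $\gamma_V$. As $t_W>t_Z$ and $\gamma_W<\gamma_Z$, we obtain $I_W\ge(M_W/M_Z)^2I_Z$. The amplitude for a left-handed electron pair is the sum of a $W$ term and a $Z$ term, whose squared norms over phase space are $\Gamma_0I_W$ and $g_L^2\Gamma_0I_Z$. With $|g_L|<0.28$, the triangle inequality gives
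\begin{equation}
\Gamma_{\nu ee}\ge\Big(\frac{M_W}{M_Z}-|g_L|\Big)^2\Gamma_0I_Z\ge0.36\,\Gamma_0I_Z .
\end{equation}
This channel has $f_c\ge\frac12$, so its surplus exceeds $0.15\,I_Z>FI_Z$. The total surplus is again non-negative.

\paragraph*{$\bm{m_N>M_Z}$:}
We again take $\xi=0$. The two-body widths, in a common normalization, are~\cite{Campos,Batell}
\begin{equation}
\Gamma_{\ell W}:\Gamma_{\nu Z}:\Gamma_{\nu h}=w\Big(\frac{M_W^2}{m_N^2}\Big):\frac12\,w\Big(\frac{M_Z^2}{m_N^2}\Big):\Big(1-\frac{m_h^2}{m_N^2}\Big)^2,
\end{equation}
with the last entry absent for $m_N<m_h$. Hence $\Gamma_{\nu h}\le\Gamma_{\nu Z}=\kappa\,\Gamma_{\ell W}$ with $\kappa\le\frac12$.

The $W$ decays hadronically $67.4\%$ of the time, leaving no prompt neutrino, and otherwise leaves one. This gives $f_{\ell W}\ge0.674\times0.15+0.326\times0.075>0.125$. The $Z$ decays into charged fermions $80\%$ of the time, so $f_{\nu Z}\ge0.06$. Even if the Higgs channel is counted as invisible,
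\begin{equation}
f\ge\frac{0.125+0.06\,\kappa}{1+2\kappa}\ge0.0775>\frac{13}{180}.
\end{equation}
Together with Eq.~\eqref{eq:pol}, this completes the derivation of Eq.~\eqref{eq:C}.

\subsection{The least visible scenario}

Take $m_e\ll m_N<m_\mu$ and $U_e=0$. The only tree-level channels are $3\nu$ and $\nu e^+e^-$, and Eq.~\eqref{eq:michel} gives
\begin{equation}\label{eq:sat}
f=\frac{13+\xi}{20}\,\frac{C}{1+C},\qquad C=\frac{\Gamma_{\nu ee}}{\Gamma_0}=\frac{1+(1-4s_W^2)^2}{8}.
\end{equation}
For $s_W^2=0.231$ we have $C/(1+C)=0.1117$, which exceeds $1/9$ by less than $0.6\%$. Thus $f=7.26\%$ at $\xi=0$ and $f=6.70\%$ at $\xi=-1$, compared with the floors $7.22\%$ and $6.67\%$. The constants $13/180$ and $1/15$ cannot be raised by more than this margin. In particular, no heavier Majorana RHN, with any mixing pattern, is appreciably less visible than this one.

The spectra of this scenario are boosted Michel distributions~\cite{BHM}. For $\xi=0$ and $\beta\to1$, with $y=E/E_N$ and summing particles and antiparticles,
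\begin{equation}
\frac{\dd N_e}{\dd y}=\frac{C\,(g_1+g_2)}{1+C},\qquad
\frac{\dd N_\nu}{\dd y}=\frac{(2+C)\,g_1+g_2}{1+C},
\end{equation}
where $g_1=\frac53-3y^2+\frac43y^3$ and $g_2=2-6y^2+4y^3$. The scenario with the least visible energy thus has hard electron and neutrino spectra, both extending to $y=1$.

\subsection{Range of validity}\label{sec:remarks}

\paragraph*{Very light RHNs:} Equation~\eqref{eq:A} becomes empty below about $3.3\MeV$. There the loop decay $N\to\nu\gamma$ matters, with $\Gamma_{\nu\gamma}/\Gamma_{3\nu}=27\alpha_{\rm EM}/8\pi$~\cite{Pal,Barger}. Pairing this channel with $3\nu$, and noting that $\nu e^+e^-$ is more visible than the pair, gives $f\ge0.38\%\times(1-|\xi|/3)$. The same loop would raise the value $7.26\%$ above to about $7.6\%$.

\paragraph*{Doubly heavy hadrons:} Weakly decaying states such as $B_c$ cannot be produced for $m_N\le5\GeV$, so Eqs.~\eqref{eq:A} and \eqref{eq:B} are unaffected by them. Equation~\eqref{eq:C} survives counting them as invisible, provided they take less than $1/27$ of the hadronic energy in each class of decays. This follows from $0.075\times\frac{26}{27}=\frac{13}{180}$.

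\paragraph*{Protons:} For $m_N>2m_p$ our $f$ includes protons. A purely electromagnetic bound at these masses needs one more input, which we do not derive. If the hadrons in each class of decays return at least $15\%$ of their energy as photons and electrons, the derivation at $\xi=0$ goes through unchanged.

\subsection{A flavor-independent CMB limit}

For self-conjugate DM with $s$-wave annihilation, Planck finds~\cite{Planck}
\begin{equation}
f_{\rm eff}\,\frac{\langle\sigma v\rangle}{m_\chi}<3.2\times10^{-28}\,\mathrm{cm^3\,s^{-1}\,GeV^{-1}}\qquad(95\%\ \mathrm{CL}).
\end{equation}
For $m_N<2m_p$ we have $f_{\rm eff}=\eta f$, where $\eta$ is the energy-weighted mean of the photon and electron deposition efficiencies of Ref.~\cite{Slatyer}. It is no smaller than the minimum of those efficiencies over the injected energies.

Suppose that $\chi\chi\to NN$ with a Majorana $N$ that decays quickly compared with the Hubble time at recombination. Equation~\eqref{eq:A} gives $f>0.070$ for $m_N\ge20\MeV$. For every flavor pattern it follows that
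\begin{equation}
\langle\sigma v\rangle<\frac1\eta\,\frac{m_\chi}{\mathrm{GeV}}\times
\begin{cases}
4.6\times10^{-27}\,\mathrm{cm^3/s}, & 20\MeV\le m_N<2m_p,\\
2.5\times10^{-27}\,\mathrm{cm^3/s}, & 140\MeV\le m_N\le m_\tau .
\end{cases}
\end{equation}
The first line extends to larger $m_N$ under the additional assumption on protons stated above. The same rescaling applies to any limit that depends only on the injected electromagnetic energy, for annihilation or for decay.

\section{Summary}\label{sec:conclusions}

We have bounded the energy that DM annihilation or decay into RHNs can hide in light neutrinos. For a Majorana RHN well above the electron mass, at least $13/180$ of the energy is visible. The loss relative to a fully visible final state is therefore at most a factor of about $14$. For a polarized Dirac RHN below $5$~GeV it is at most a factor of $15$. Both values are essentially reached by an RHN lighter than the muon that does not mix with the electron neutrino.

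Where Ref.~\cite{MPS} found evidence against a nightmare at benchmark points, this is a sharp bound over all masses and flavor mixings, and it extends to polarized Dirac RHNs. It includes the window from $0.5$ to $5$~GeV, where it holds for any hadronization model. The reason is that the two channels that set the floor are purely leptonic, and every other channel can only raise the average above it.

The bound assumes that the RHN decays promptly and only through mixing, and it is a leading-order statement in the electroweak couplings. It controls the total visible energy. Searches that rely on the shape of the photon spectrum in the GeV window still require a hadronic model, such as those of Refs.~\cite{Schubert,Kryshtal}.

\appendix

\section{Inclusive Decay Distribution}\label{app:kernel}

In this appendix we derive Eq.~\eqref{eq:kernel}. Let $p$, $k$ and $q=p-k$ be the momenta of $N$, the lepton and $X$. The sum over all configurations of $X$ at fixed $q$ gives a tensor that depends on $q$ alone,
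\begin{equation}
W_{\mu\nu}\propto(q_\mu q_\nu-q^2g_{\mu\nu})\rho_T+q_\mu q_\nu\rho_L .
\end{equation}
In the rest frame of $X$ its diagonal entries are sums of squared matrix elements, so $\rho_{T,L}\ge0$. Vector--axial interference for a lepton pair would require a parity-odd tensor, which cannot be built from $q$ alone.

Only the symmetric part of the lepton tensor contributes:
\begin{equation}
L^{\mu\nu}\propto k^\mu\tilde p^\nu+k^\nu\tilde p^\mu-g^{\mu\nu}\,k\cdot\tilde p,
\end{equation}
where $\tilde p=m_N(1,-\bm P)$ in the rest frame of $N$. With $E=m_N(1-z)/2$, and the same proportionality factor in both cases,
\begin{equation}
L^{\mu\nu}q_\mu q_\nu\propto m_N^3E\,(1-P\cos\theta),\qquad
-q^2L^{\mu}{}_{\mu}\propto2z\,m_N^3E\,(1+P\cos\theta).
\end{equation}
Phase space supplies one more factor of $1-z$, and the muon decay width fixes the normalization. This gives Eq.~\eqref{eq:kernel}.

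For a fermion pair with velocity $b$ in its rest frame, the one-loop spectral functions are
\begin{equation}
\rho_T=\frac{g_V^2}{2}\,\frac{b(3-b^2)}{2}+\frac{g_A^2}{2}\,b^3,\qquad
\rho_L=\frac{g_A^2}{2}\,\frac{3b(1-b^2)}{2}.
\end{equation}
Setting $g_A^2=\frac14$ in the axial terms gives Eq.~\eqref{eq:axial}.

\section{Visible Yields}\label{app:yields}

In this appendix we derive Table~\ref{tab:v}, using masses and branching ratios from Ref.~\cite{PDG}. Photons, electrons, protons and neutral pions have yield one.

\paragraph*{Muons:} After a Fierz transformation, the electron in muon decay plays the role of the lepton in Eq.~\eqref{eq:kernel}. It carries the fraction $(7-\xi)/20\ge0.3$, up to terms of order $m_e^2/m_\mu^2$. Here and for the tau, $\xi$ refers to the negatively charged parent.

\paragraph*{Charged pions:} Consider a spinless meson of mass $M$ decaying into $\mu^-\bar\nu$, and let $r=m_\mu^2/M^2$. The muon has energy $M(1+r)/2$ and positive helicity, so $\xi=(1-r)/(1+r)$. The electron then carries
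\begin{equation}\label{eq:pi}
\frac{1+r}{2}\cdot\frac{7-\xi}{20}=\frac{3+4r}{20}
\end{equation}
of the meson energy, in any frame. For the pion this is $0.2646$. The rare mode $\pi\to e\nu$ only raises the yield.

\paragraph*{Kaons:} Kaons are spinless, so we work in their rest frame. For $K^\pm\to\mu\nu$, Eq.~\eqref{eq:pi} gives $0.159$. In $K^\pm\to\pi^\pm\pi^0$ the neutral pion takes $0.497$ of the energy, giving $0.497+0.503\times0.264>0.629$. The three-pion modes give at least $0.264$. The modes $\pi^0\ell\nu$ give at least $m_{\pi^0}/m_K>0.273$. Weighting by the branching ratios,
\begin{equation}
v_{K^\pm}\ge0.635\times0.159+0.206\times0.629+0.073\times0.264+0.084\times0.273>0.27 .
\end{equation}
For $K_S$, the $2\pi^0$ mode alone gives $0.30$. For $K_L$, the $3\pi^0$ mode gives $0.195$, and the other $80\%$ of decays contain at most one neutrino. Hence $v_{K_L}\ge0.195+0.80\times0.132>0.30$.

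\paragraph*{Light baryons:} The decay chain of a baryon of mass $M$ contains a proton. In the parent rest frame $E_p+|\bm p_p|\le M$, so $E_p-|\bm p_p|\ge m_p^2/M$. The proton therefore keeps at least $m_p^2/M^2$ of the energy in any frame. All weakly decaying light baryons have $M\le m_\Omega$, which gives $v>0.31$. This completes the first row of the table.

\paragraph*{Taus:} The leptonic modes contribute
\begin{equation}
(B_e+0.3B_\mu)\,\frac{7-\xi}{20}\ge0.230\,\frac{7-\xi}{20},
\end{equation}
with $B_e=0.1782$ and $B_\mu=0.1739$. In a hadronic mode, Eq.~\eqref{eq:kernel} shows that the hadrons carry
\begin{equation}
\frac{1+z}{2}+\xi a\,\frac{1-z}{6},\qquad
a=\frac{(1-2z)\rho_T+\rho_L}{(1+2z)\rho_T+\rho_L}\in\Big[-\frac13,1\Big].
\end{equation}
This is at least $\frac13$ for $\xi\le0$ and at least $\frac49$ for $\xi\ge0$.

By isospin, the current for the $\pi^-\pi^0$ mode is proportional to $p_{\pi^-}-p_{\pi^0}$. The rate is thus symmetric in the two pions, which share the energy equally on average in any frame. This mode has branching ratio $0.2549$ and returns at least $(1+0.264)/2=0.632$ of its hadronic energy. The other hadronic modes have total branching ratio $0.3930$ and return at least $0.264$. The combined weight is $0.2549\times0.632+0.3930\times0.264>0.264$. Hence
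\begin{equation}
v_\tau\ge\min\Big(0.35\times0.230+\frac{0.264}{3},\ 0.30\times0.230+\frac49\times0.264\Big)>0.168 .
\end{equation}
We quote $0.165$, which leaves room for the muon mass and isospin breaking. These are percent-level corrections to the terms they affect.

\paragraph*{Charmed hadrons:} For a charmed meson, let $p_\ell$ be the probability of a decay with $e\nu$ or $\mu\nu$, and $p_\tau$ that of a decay with a tau. The neutrino takes at most half of the energy. Counting the tau modes as invisible, $v\ge0.264\,(1-p_\ell/2-p_\tau)$. The measured values of $p_\ell/2+p_\tau$ are about $0.17$, $0.07$ and $0.12$ for $D^+$, $D^0$ and $D_s$. All are below $0.20$, so $v>0.21$.

Weakly decaying charmed baryons have spin $\frac12$ and $M<2.70\GeV$. Their rest-frame visible fraction is at least $m_p/M$, so Eq.~\eqref{eq:pol} gives $v\ge\frac23m_p/M>0.23$.

\paragraph*{Bottom hadrons:} The semileptonic branching ratio of a $B$ meson, summed over the three lepton flavors, is at most about $0.25$. The same holds for bottom baryons, whose lifetimes are no longer and whose semileptonic widths agree with those of the mesons at leading order in the heavy-quark expansion. We take $0.28$ as an upper bound and count these decays as invisible. The remaining decays produce charmed and light hadrons, so $v\ge0.72\times0.21>0.15$. This input is used only in Eq.~\eqref{eq:C}.

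\end{document}
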